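\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\infty\mathsf{Cat}}
\newcommand{\CatSp}{\mathsf{CatSp}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\PrL}{\mathsf{Pr}^{\mathsf L}}
\newcommand{\PrLw}{\mathsf{Pr}^{\mathsf L}_{\omega}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\BMod}[2]{{}_{#1}\mathsf{BMod}_{#2}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\vS}{\vec{S}}
\newcommand{\cube}{\Box}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
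\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\LFun}{LFun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator*{\colim}{colim}

\title{The Tensor Product of Categorical Spectra as Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short construction of the tensor product of \emph{categorical spectra}. Write $\Cat$ for the $(\infty,1)$-category of $(\infty,\infty)$-categories, and let $\Omega$ send a pointed object $(X,x)$ to the endomorphisms of $x$. Inverting $\Omega$ produces
\[
\CatSp=\lim\bigl(\cdots\xrightarrow{\Omega}\Cat_*\xrightarrow{\Omega}\Cat_*\bigr).
\]
For ordinary spectra, Lurie characterizes the smash product by the idempotence of $\Sigma^\infty_+\colon\sS\to\Sp$ in $\PrL$ \cite[\S4.8.2]{HA}. Masuda proved the categorical counterpart \cite[Theorem A, Theorem 4.2.1]{Mas}. The base is now $\Cat$ with its noncommutative Gray tensor product, and the role of the circle is played by $\vS^1=\mathrm B\NN$.

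\begin{theoremA}[= Theorem \ref{main}]
In the monoidal category of presentable $\Cat^\otimes$-bimodules, $\Sigma^\infty_+\colon\Cat\to\CatSp$ is an idempotent $\EE_0$-algebra. It lifts uniquely to a $\Cat^\otimes$-algebra. The resulting biclosed monoidal category $\CatSp^\otimes$ is the universal one obtained from $\Cat_*^{\owedge}$ by inverting $\vS^1$.
\end{theoremA}

\subsection*{The argument}
Put $A=\Cat_*^{\owedge}$ and $s=\vS^1$. Suspension is left multiplication by $s$, so $\CatSp$ is a telescope of \emph{right} $A$-modules. The obstacle is that it has no evident left action.

Masuda constructs the left action first. For this, $s$ is lifted to the center of $A$ twisted by the total duality. That center is the totalization of a cosimplicial object, and the lift comes from a rigidity statement for $\Sigma(X_1\owedge\cdots\owedge X_n)$, for every $n$, which rests on the combinatorics of the cubes. The coherence of this half-central structure is then used to identify the two actions of $s\owedge s$ on the telescope. Finally an idempotent $\EE_0$-algebra is promoted to an $\EE_1$-algebra.

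We work with the right module alone and check one \emph{property} of it. There are three steps.
\begin{enumerate}
\item The functor $\Sigma^2$ has no nontrivial automorphisms (Lemma \ref{rigid}).
\item Hence the right action of $s$ on the telescope is determined by its effect on each term. It is therefore the shift composed with a duality, and so an equivalence (Proposition \ref{invertible}).
\item Hence $\CatSp$ is its own category of right $A$-linear endofunctors. Composition of endofunctors is the tensor product (Proposition \ref{formal}).
\end{enumerate}
The left action and all its coherences are an output of the last step. We use no center, no Hochschild complex, no rigidity of cubes or of functors of several variables, and no lifting theorem for idempotent algebras. We do not recover the half-central structure on $\vS^1$, which is of separate interest but is not part of Theorem A. We do show that the bimodule structure on $\CatSp$ is unique, so that ours agrees with Masuda's.

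\subsection*{Earlier work}
The closest work is \cite[Chapter 4]{Mas}. The idea of proving rigidity by writing suspensions as deloopings of free algebras is taken from there: Lemma \ref{rigid} is a one-variable variant of the rigidity lemma of \cite[\S4.1.4]{Mas} and of the computation of $\Aut(\vS^4)$ in \cite[\S4.2]{Mas}. In the symmetric monoidal setting, the principle that a telescope inverts an object when a suitable permutation acts trivially is due to Voevodsky \cite{Voe} and Robalo \cite{Rob}. Obtaining a product from composition is also an old device, familiar from rings of quotients and from the equivalence $\Sp\simeq\LFun(\Sp,\Sp)$ \cite[\S4.8.2]{HA}. The contribution here is the observation that these ideas together make centrality unnecessary.

Heine \cite{Hei} characterizes $\CatSp$ as a universal stabilization among Gray-enriched categories. That paper also treats the tensor product, which it credits to Masuda. The comparison above is with the proof in \cite{Mas}; we have not compared the details of Heine's account.

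Like \cite{Mas}, we start from the known description of the unreduced suspension as a quotient of the Gray cylinder \cite{AM,Cam}. Appendix \ref{appendix} recalls a proof, so that this input can be checked as well.

\subsection*{Notations and terminology}
\begin{itemize}
\item A \emph{category} is an $(\infty,1)$-category, an \emph{$\infty$-category} is an $(\infty,\infty)$-category, and $\sS$ is the category of groupoids. The symbols $\Map$, $\End$, $\Iso$, $\Aut$ denote groupoids. ``Unique'' means that the groupoid of choices is contractible.
\item $\PrL$ is the category of presentable categories and left adjoints with the Lurie tensor product, and $\LFun$ is its internal hom. The subcategory $\PrLw$ consists of the compactly generated categories and the functors preserving compact objects.
\item Algebras and modules are taken in $\PrL$ unless stated otherwise. Thus $\Alg$ is the category of presentable biclosed monoidal categories. An object $u$ of an algebra is \emph{invertible} if $uv\simeq1\simeq vu$ for some $v$.
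\end{itemize}

\section{Preliminaries on category theory}

This section states the results that we quote. None of them concerns categorical spectra.

\subsection{Suspension, delooping and duality}
We take $\Cat$ to be the limit of the categories of $(\infty,n)$-categories along the right adjoints to the inclusions. It is presentable and Cartesian closed, and it is equivalent to the category of categories enriched in itself. It is a localization of $\PSh(\Theta)$, where Joyal's $\Theta$ is a full subcategory consisting of strict $\infty$-categories. It is generated under colimits by the cells $C_k$, which are compact. See \cite{Rez} and \cite[\S2]{Cam}.

The unreduced suspension $\sigma$, with values in bipointed $\infty$-categories, is left adjoint to $(Y,x,y)\mapsto Y(x,y)$. We have $C_k=\sigma^k(*)$ and write $\cube^1=C_1$. The reduced suspension $\Sigma\colon\Cat_*\to\Cat_*$ is left adjoint to $\Omega$.

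For $n\ge1$, the functor $\Omega^n$ lifts to $\EE_n$-monoids in $(\Cat,\times)$, and the lift has a fully faithful left adjoint $\mathrm B^n$ \cite[\S6.3]{GHa}. Together with the formula for free algebras \cite[\S3.1.3]{HA}, this gives
\begin{equation}\label{free}
\Sigma^n(X_+)\simeq\mathrm B^n\Free_{\EE_n}(X),\qquad
\Free_{\EE_n}(X)\simeq\coprod_{k\ge0}\bigl(\EE_n(k)\times X^k\bigr)_{h\mathfrak S_k}.
\end{equation}

The commuting involutions $\op$ and $\co$ reverse the cells of odd and of positive even dimension, respectively. They satisfy $Y^\op(x,y)\simeq Y(y,x)^\co$ and $Y^\co(x,y)\simeq Y(x,y)^\op$. Thus $\Omega$ interchanges them, and by adjunction
\begin{equation}\label{dual}
\op\circ\Sigma\simeq\Sigma\circ\co,\qquad \co\circ\Sigma\simeq\Sigma\circ\op.
\end{equation}
In particular the total dual $D=\op\circ\co$ satisfies $D\Sigma\simeq\Sigma D$.

\subsection{The Gray tensor product}
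The Gray tensor product is the biclosed monoidal structure on $\Cat$ that extends the strict one on strong Steiner $\infty$-categories \cite{Cam}. We order the factors as in \cite{Mas}; the signs are given in Appendix \ref{appendix}. The cubes $(\cube^1)^{\otimes n}$ generate $\Cat$ and are finite colimits of cells \cite[Theorem B]{Cam}, so $\Cat^\otimes$ is an algebra in $\PrLw$. We need two further facts.
\begin{itemize}
\item[(G1)] There is an equivalence $(X\otimes Y)^\co\simeq Y^\co\otimes X^\co$, natural in $X$ and $Y$ \cite[\S3.1]{GHe}.
\item[(G2)] There is a pushout square, natural in $X$, whose top map is the projection and whose right map is the bipointing (\cite[Corollary B.6.6]{AM} in the strict case, \cite{Cam} in general; see also Appendix \ref{appendix}):
\[
\begin{tikzcd}
\partial\cube^1\otimes X\ar[r]\ar[d]&\partial\cube^1\ar[d]\\
\cube^1\otimes X\ar[r]&\sigma X.
\end{tikzcd}
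\]
\end{itemize}

\subsection{Algebras and modules}
Colimits of modules are computed in $\PrL$, and relative tensor products preserve them. A colimit in $\PrL$ is the limit of the diagram of right adjoints. The inclusion $\PrLw\subset\PrL$ preserves colimits and tensor products. We also use the following results from \cite{HA}.
\begin{itemize}
\item[(A1)] \emph{Endomorphism algebras} (\S4.7.1). Let $N$ be an object of a category left-tensored over $\PrL$. Suppose that $\mu\colon E\otimes N\to N$ exhibits $E\in\PrL$ as representing $C\mapsto\Map(C\otimes N,N)$. Then $E$ is an algebra acting on $N$ through $\mu$, and algebra maps $A\to E$ are the same as $A$-actions on $N$.
\item[(A2)] \emph{Bimodules} (\S4.3.2). An $(A,B)$-bimodule is a left $A$-module in right $B$-modules, or equally a right $B$-module in left $A$-modules. By (A1), $\Map_\Alg(A,B)$ is then the groupoid of left $A$-actions on the right $B$-module $B$. Symmetrically, it is the groupoid of right $A$-actions on the left $B$-module $B$.
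\item[(A3)] \emph{$A$-algebras} (Corollary 3.4.1.7, Theorem 4.4.1.28). The category of algebras in $(\BMod AA,\otimes_A)$ is $\Alg_{A/}$. The underlying $\EE_0$-algebra of $A\to B$ is the same map, regarded as a map of bimodules.
\item[(A4)] \emph{Basepoints} (Example 4.8.1.21, Proposition 4.8.2.11). The functor $C\mapsto C_*\simeq\sS_*\otimes C$ is a symmetric monoidal localization of $\PrL$ onto the pointed categories. In particular, for pointed $C'$, restriction along $(-)_+$ is an equivalence $\LFun(C_*,C')\simeq\LFun(C,C')$.
\end{itemize}
By (A4), the Gray tensor product induces the \emph{Gray smash product} $\owedge$ on $\Cat_*$, and $(-)_+$ is monoidal.

\section{Categorical spectra as a right module}

In this section $A=\Cat_*^\owedge$ and $s=\vS^1=\cube^1/\partial\cube^1$. The aim is to show that $s$ acts invertibly on $\CatSp$ from the right. Write
\[
L=s\owedge(-),\qquad R=(-)\owedge s.
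\]

\subsection{Suspension and the directed circle}
The first lemma is the pointed form of (G2); compare \cite[\S3.1]{Mas}. It concerns plain functors, and no compatibility with the monoidal structure is asserted or needed.

\begin{lemma}\label{circle}
There are equivalences $L\simeq\Sigma$ and $R\simeq\Sigma D\simeq D\Sigma$.
\end{lemma}

\begin{proof}
By (A4), we may compare colimit-preserving endofunctors of $A$ after restricting along $(-)_+$. By (G2),
\[
s\owedge X_+\simeq(\cube^1\otimes X)/(\partial\cube^1\otimes X)\simeq\sigma X/\partial\cube^1.
\]
The last object corepresents $(Y,y)\mapsto\Map(X,Y(y,y))$, naturally in $X$, and so it is $\Sigma(X_+)$. This proves $L\simeq\Sigma$. Since $\co$ fixes $\partial\cube^1\to\cube^1$, (G1) gives $(X_+\owedge s)^\co\simeq s\owedge X^\co_+$. Hence $R\simeq\co\circ\Sigma\circ\co\simeq\Sigma D$ by \eqref{dual}.
\end{proof}

\subsection{The suspension is rigid}

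\begin{lemma}\label{rigid}
For $n\geq1$, the groupoid $\Aut(\Sigma^n)$ of natural automorphisms of $\Sigma^n\colon\Cat_*\to\Cat_*$ is contractible.
\end{lemma}

\begin{proof}
We first check that $\End(\id_{\Cat})$ is contractible. Since $\Cat$ is a localization of $\PSh(\Theta)$, this groupoid is the set of natural endomorphisms $b$ of $\id_\Theta$. Such a $b$ is the identity on $C_0$. If it is the identity on $C_{k-1}$, then on $C_k$ it fixes the source and target of the top cell, and therefore the top cell. So $b$ is the identity on every $C_k$. By naturality it fixes every cell of every $\theta\in\Theta$, so $b=\id$.

Let $T$ be the endofunctor of $\Cat$ underlying $\Free_{\EE_n}$. By (A4), \eqref{free} and the full faithfulness of $\mathrm B^n$,
\[
\End(\Sigma^n)\simeq\End(\Free_{\EE_n})\simeq\Map(\id,T).
\]
The index $k$ in \eqref{free} defines a map from $T$ to the constant functor at the set $\NN$. Its fiber over $1$ is the identity functor. Therefore
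\[
\Map(\id,T)\longrightarrow\Map(\id,\mathrm{const}_\NN)\simeq\NN
\]
has fiber $\End(\id_{\Cat})\simeq*$ over $1$. Here the last equivalence is evaluation at the terminal object. An automorphism of $\Free_{\EE_n}$ induces an automorphism of the monoid $\pi_0\Free_{\EE_n}(*)=\NN$, which must fix $1$. So $\Aut(\Sigma^n)$ is a nonempty union of components of that contractible fiber.
\end{proof}

\subsection{The right action of the circle}
The functor $L$ is a map of right $A$-modules. By Lemma \ref{circle}, passing to left adjoints in the definition of $\CatSp$ gives
\begin{equation}\label{telescope}
\CatSp\simeq\colim\bigl(A\xrightarrow{L}A\xrightarrow{L}\cdots\bigr)\in\RMod_A.
\end{equation}
The map from the first term is $\Sigma^\infty$. This right module structure involves no choice, because the equivalence $L\simeq\Sigma$ is unique by Lemma \ref{rigid}.

\begin{proposition}\label{invertible}
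The right action of $s$ on $\CatSp$ is an equivalence.
\end{proposition}

\begin{proof}
Let $\mathcal T\colon(\NN,\le)\to\PrL$ be the diagram underlying \eqref{telescope}. The action of $s$ is natural in the right module. On $\CatSp$ it is therefore the colimit of an endomorphism $\rho$ of $\mathcal T$, all of whose components are $R$.

The category $(\NN,\le)$ is free on the graph $0\to1\to\cdots$. An endomorphism of $\mathcal T$ thus consists of its components and one commuting square for each edge. So the endomorphisms with all components identified with $R$ form the groupoid
\[
\prod_{\NN}\Iso(RL,LR).
\]
By Lemma \ref{circle}, $RL\simeq\Sigma^2D\simeq LR$. Since $D$ is an equivalence, each factor is equivalent to $\Aut(\Sigma^2)$, which is contractible by Lemma \ref{rigid}. Hence $\rho$ is homotopic to \emph{any} endomorphism of $\mathcal T$ whose components are equivalent to $R$.

Here is one such endomorphism. The shift $\mathcal T\to\mathcal T(\bullet+1)\simeq\mathcal T$ has components $L$, and it induces an equivalence on colimits by cofinality. Any equivalence $DL\simeq LD$ defines an automorphism of $\mathcal T$ with components $D$. The composite of the two has components $DL\simeq R$ and induces an equivalence on colimits. Therefore so does $\rho$.
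\end{proof}

\begin{remark}
Lemma \ref{circle} alone would not suffice. For presheaves on finite sets and bijections, with Day convolution and $s$ the singleton, one has $L\simeq R$. The telescope is $\PSh(\mathbb Z\times\mathrm B\mathfrak S_\infty)$, and $s$ acts through the shift of $\mathfrak S_\infty$, which is not surjective. Lemma \ref{rigid} excludes this well-known phenomenon.
\end{remark}

\section{Tensor product of categorical spectra}

We now state the theorem in full and deduce it from Proposition \ref{invertible}. This deduction uses nothing more about $\infty$-categories.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $A=\Cat_*^\owedge$ and $s=\vS^1$, and let $\eta\colon A\to M$ be the right module map $\Sigma^\infty\colon\Cat_*\to\CatSp$.
\begin{enumerate}
\item The map $\eta$ underlies an algebra map $f\colon A\to E$, and $f(s)$ is invertible. In particular $M$ is biclosed monoidal, and $s$ acts invertibly on it from both sides.
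\item The map $f$ is an idempotent $\EE_0$-algebra in $\BMod AA$. That is, $f\otimes_AE$ and $E\otimes_Af$ are equivalences.
\item For every algebra $B$, the restriction $\Map_\Alg(E,B)\to\Map_\Alg(A,B)$ is the inclusion of the components of those $g$ for which $g(s)$ is invertible. In particular $E$ is initial among the $A$-algebras on which $s$ acts invertibly.
\item The object $\eta\in(\RMod_A)_{A/}$ lifts uniquely to an $\EE_0$-algebra in $\BMod AA$, and this lifts uniquely to an $A$-algebra.
\item Statements (1)--(4) also hold in $\PrLw$.
\end{enumerate}
Moreover, (2) and (4) hold for $\Sigma^\infty_+$ over $\Cat^\otimes$.
\end{theorem}

The bimodule structure of \cite{Mas} is obtained by lifting the telescope \eqref{telescope} to bimodules. By (4), it agrees with the one constructed here, and so does the tensor product. The theorem follows from a general criterion.

\begin{proposition}\label{formal}
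Let $s$ be an object of any algebra $A$. Let $\eta\colon A\to M$ be the map from the first term to the colimit of $A\xrightarrow{s\cdot}A\xrightarrow{s\cdot}\cdots$ in $\RMod_A$. If the right action of $s$ on $M$ is an equivalence, then (1)--(4) of Theorem \ref{main} hold. If also $A$ is an algebra in $\PrLw$ and $s$ is compact, then (5) holds.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{invertible} and \ref{formal} give (1)--(5), since $\vS^1$ is compact. By (A4), on a pointed presentable category, module, bimodule and algebra structures over $\Cat$ are the same as those over $\Cat_*$. Structured maps from $\Cat$ to such a category extend uniquely to $\Cat_*$. Also $E\otimes_{\Cat}E\simeq E\otimes_{\Cat_*}E$, because the two bar constructions agree termwise. This gives the last assertion.
\end{proof}

\subsection{Inverting an object from one side}

\begin{proof}[Proof of Proposition \ref{formal}]
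Put $e=\eta(1)$. For $C\in\PrL$, the right module $C\otimes M$ is a telescope of copies of the free module $C\otimes A$. Hence
\[
\Map_{\RMod_A}(C\otimes M,M)\simeq\lim\bigl(\cdots\to\Map_{\PrL}(C,M)\to\Map_{\PrL}(C,M)\bigr).
\]
The transition maps are composition with the right action of $s$ on $M$, so they are equivalences. Thus evaluation at $e$ is an equivalence, natural in $C$:
\begin{equation}\label{represent}
\Map_{\RMod_A}(C\otimes M,M)\xrightarrow{\ \sim\ }\Map_{\PrL}(C,M).
\end{equation}

(1) By \eqref{represent} and (A1), the right module $M$ has an endomorphism algebra $E$, and $x\mapsto x\cdot e$ is an equivalence of left $E$-modules $E\to M$. Transport the right $A$-action on the $(E,A)$-bimodule $M$ along this equivalence. By (A2), the resulting action on $E$ is restricted along an algebra map $f\colon A\to E$. The equivalence $E\simeq M$ is now right $A$-linear and sends $1$ to $e$, so it identifies $f$ with $\eta$.

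Put $u=f(s)$. Right multiplication by $u$ is an equivalence by hypothesis, so $vu\simeq1$ for some $v$. Then $uvu\simeq u$, and cancelling $u$ on the right gives $uv\simeq1$.

(2) For an algebra $B$, consider extension and restriction of scalars,
\[
E\otimes_A(-)\colon\BMod AB\rightleftarrows\BMod EB\colon f^*.
\]
The functor underlying the unit at $P$ is $\eta\otimes_AP$. This is the map from the first term
\[
P\longrightarrow\colim\bigl(P\xrightarrow{s\cdot}P\xrightarrow{s\cdot}\cdots\bigr),
\]
so it is an equivalence whenever $s$ acts invertibly on $P$ from the left. As $u$ is invertible, this applies to every $P=f^*Q$. Since $f^*$ is conservative, the triangle identity shows that the counit is an equivalence. We have proved:
\begin{itemize}
\item[$(*)$] $f^*$ is fully faithful, and its image consists of the bimodules on which $s$ acts invertibly from the left.
\end{itemize}
The counit at $E$ is the multiplication $E\otimes_AE\to E$. Both $f\otimes_AE$ and $E\otimes_Af$ are sections of it, so both are equivalences.

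(3) The functor $f^*$ commutes with the forgetful functors to $\RMod_B$. By (A2), the induced map on fibers over $B$ is $\Map_\Alg(E,B)\to\Map_\Alg(A,B)$. By $(*)$, this is the inclusion of those $g$ for which left multiplication by $g(s)$ is an equivalence. As in (1), this condition says that $g(s)$ is invertible. The statement about $A$-algebras follows by (A3).

(4) Consider the conservative forgetful functors
\[
\Alg_{A/}\longrightarrow(\BMod AA)_{A/}\longrightarrow(\RMod_A)_{A/}.
\]
Let $P$ be an object of one of these three categories whose image in the last is equivalent to $\eta$. We claim that $\Map(E,P)$, formed in that category, is contractible.
\begin{itemize}
\item For right modules, this is \eqref{represent} with $C=\sS$.
\item For algebras, $s$ acts invertibly on $P$ from the right. Its image in $P$ is then invertible, and (3) applies.
\item For bimodules, identify $P$ with $E$ as a right module under $A$. The left action of $s$ on $P$ is a right linear endofunctor sending $e$ to $s\cdot e\simeq e\cdot s\simeq u$. By \eqref{represent} it is left multiplication by $u$, hence an equivalence. By $(*)$ with $B=A$, the bimodule $P$ lies in a reflective subcategory, and $f\colon A\to E\otimes_AA\simeq E$ is the reflection of $A$ into it. The claim follows.
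\end{itemize}
The unique map $E\to P$ is an equivalence, since by the first case it is one on underlying right modules. So in each of the three categories these objects $P$ form a contractible groupoid. By (A3), the groupoids of lifts in (4) are the fibers of the maps between these three groupoids. They are therefore contractible.

(5) The telescope now lies in $\PrLw$. If $\iota_n\colon A\to M$ are its structure maps, then the objects $\iota_n(x)$ with $x$ compact are compact generators of $M$. In particular $f=\iota_0$ preserves compact objects, and the unit is compact. Right linearity and $\iota_n(s^n)\simeq e$ give
\[
\iota_n(x)\simeq u^{-n}f(x).
\]
Right multiplication by $u^{-m}$ is an equivalence. For compact $y$, right multiplication by $f(y)$ sends the generator $\iota_n(x)$ to the generator $\iota_n(xy)$. Both functors thus preserve compact objects, and so does right multiplication by each generator $\iota_m(y)$. Hence compact objects are closed under the product, and $f$ is an algebra map in $\PrLw$.

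Statements (1), (2) and (4) now hold in $\PrLw$, because this subcategory is closed under tensor products and colimits and contains all equivalences between its objects. For (3), let $g\colon A\to B$ be an algebra map in $\PrLw$ with $g(s)$ invertible. Its extension to $E$ sends $\iota_n(x)$ to the compact object $g(s)^{-n}g(x)$, so it lies in $\PrLw$.
\end{proof}

\appendix
\section{Steiner's theory and the Gray cylinder}\label{appendix}

We recall a proof of the known formula (G2). The decomposition of the cylinder on a suspension that we use also appears in \cite[\S2.5]{Mas}, and no novelty is claimed for it.

\subsection{Chain complexes}
We use Steiner's theory \cite{Ste,AM} in the following form. An augmented chain complex $(K,\eps)$ with a distinguished basis defines a strict $\infty$-category $\nu K$. Its cells are the finitely supported sequences $(x_k^-,x_k^+)_{k\ge0}$ of nonnegative $k$-chains such that $\eps x_0^\pm=1$ and $\partial x^\pm_{k+1}=x_k^+-x_k^-$.

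Every $Y\in\Theta$ is functorially of the form $\nu K$ for a strong Steiner complex $K$. Then $\sigma Y=\nu(\sigma K)$ and $\cube^1\otimes Y=\nu(I\otimes K)$, and these $\infty$-categories are gaunt. As $y$ runs over the basis of $K$, the complex $\sigma K$ has basis $\bot,\top,\sigma y$. The complex $I\otimes K$ has basis $0y,1y,ty$, where $0,1$ are the vertices of the interval and $t$ is its edge. Extending $\eps$ by zero to positive degrees, the differentials are
\[
\partial\sigma y=\sigma\partial y+\eps(y)(\top-\bot),\qquad
\partial(iy)=i\,\partial y\ \ (i=0,1),\qquad
\partial(ty)=t\,\partial y+(-1)^{|y|}(1y-0y).
\]

\subsection{Proof of (G2)}
Let $QX$ be the pushout of the span in (G2). The chain map
\[
q_K\colon I\otimes K\to\sigma K,\qquad 0y\mapsto\eps(y)\bot,\quad 1y\mapsto\eps(y)\top,\quad ty\mapsto\sigma y
\]
defines a natural bipointed map $Q\to\sigma$ on $\Theta$. As functors to bipointed $\infty$-categories, $Q$ and $\sigma$ preserve colimits. So the map extends to $\Cat$, and it suffices to show that it is an equivalence on each cell $Y$. We prove this by induction, together with the assertion that the two ends of $\cube^1\otimes Y$ are full subcategories. Both are clear for $C_0$. Assume them for the cell $Y=\nu K$, and put $Z=\cube^1\otimes\sigma Y$.

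The objects of $Z$ are $a=0\bot$, $b=0\top$, $c=1\bot$ and $d=1\top$. Define a chain map $j\colon\sigma(I\otimes K)\to I\otimes\sigma K$ by $\bot\mapsto a$, $\top\mapsto d$ and
\[
\sigma(0y)\mapsto1\sigma y+\eps(y)\,t\bot,\qquad
\sigma(1y)\mapsto0\sigma y+\eps(y)\,t\top,\qquad
\sigma(ty)\mapsto t\sigma y.
\]
It is injective, and it is bijective on bases in degrees $\geq2$. In degree $1$ it sends the basis bijectively to the directed paths from $a$ to $d$. Hence it identifies $\cube^1\otimes Y$ with $Z(a,d)$.

Suppose $Z(w,w')$ is nonempty. Adding fixed paths $a\to w$ and $w'\to d$ to $x_1^\pm$ embeds it in $Z(a,d)$. The embedding is full, because the conditions on the higher entries involve only $x_1^+-x_1^-$. The ends of $\cube^1\otimes Y$ are full, so $Z(a,b)\cong Y\cong Z(c,d)$. For the same reason $Z(a,c)$, $Z(b,d)$ and each $Z(w,w)$, which have one object, are terminal. Apart from $Z(a,d)$, the remaining homs are empty. In particular the ends of $Z$ are full.

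Let $P_b=\sigma Y\vee\cube^1$ be the wedge of the end $a\to b$ with the arrow $b\to d$. Let $P_c=\cube^1\vee\sigma Y$ be the wedge of the arrow $a\to c$ with the end $c\to d$. We claim that $Z$ is the colimit of
\[
P_b\longleftarrow\sigma Y\longrightarrow\sigma(\cube^1\otimes Y)\longleftarrow\sigma Y\longrightarrow P_c.
\]
The outer maps are the inclusions of the full subcategories on $\{a,d\}$. The inner maps are the suspensions of the ends $1$ and $0$.

Indeed, a map to $Z$ from $\theta=\sigma\theta_1\vee\cdots\vee\sigma\theta_k\in\Theta$ cannot hit both $b$ and $c$. If it hits neither, it factors uniquely through the middle term. If it hits $b$, then no wedge summand goes from $a$ to $d$, so it factors uniquely through $P_b$. The same holds for $c$. Thus the set $\Map(\theta,Z)$ is the colimit of the corresponding zigzag of injections of sets, which is also a colimit in $\sS$. So the claim holds in $\PSh(\Theta)$, and therefore in $\Cat$.

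Collapsing the two ends of $Z$ replaces each of $P_b$ and $P_c$ by $\cube^1=\sigma(*)$. Since $\sigma$ preserves weakly contractible colimits, we get $Q\sigma Y\simeq\sigma QY$. The identity $q_{\sigma K}\circ j=\sigma q_K$ identifies the comparison map $Q\sigma Y\to\sigma\sigma Y$ with the suspension of $QY\to\sigma Y$. The latter is an equivalence by induction. \qed

\end{document}
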